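\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}

\title{Avoiding abelian squares and powers on all lines of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-dimensional word assigns a letter to each point of $\Z^d$. Its lines
are the words read along the straight lines of the lattice, in all rational
directions. An abelian $k$-power is a product of $k$ non-empty words that
are permutations of one another.

Using random Toeplitz words, we prove that, in every dimension, there is a
binary word whose lines avoid abelian $k$-powers for some $k$. In
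particular the Thue threshold of the lattice is $2$, which settles a
problem of Grytczuk. We also prove that abelian squares can be avoided on
all lines over a finite alphabet, which extends Carpi's theorem on
squarefree configurations to the abelian setting.
\end{abstract}

\maketitle

\section{Introduction}

A {\em $k$-power} is a non-empty word $u_1\cdots u_k$ whose blocks $u_i$
are all equal. It is an {\em abelian $k$-power} if the blocks are only
required to be permutations of one another. The length $|u_1|$ is the
{\em period}, and for $k=2$ one speaks of (abelian) {\em squares}. Thue
showed that an infinite ternary word can avoid squares \cite{Thue}.
Erd\H{o}s asked for an infinite word without abelian squares \cite{Erdos}.
Such words were found by Evdokimov over $25$ letters \cite{Evd}, by
Pleasants over $5$ letters \cite{Ple}, and by Ker\"anen over the optimal
$4$ letters \cite{Ker}. Over $2$ letters, Dekking avoided abelian
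$4$-powers \cite{Dek}.

Thue's theorem has also been extended in a geometric direction. Carpi
constructed, for each prime $p$, a word whose arithmetic subsequences of
difference not divisible by $p$ are all squarefree. He deduced that the
$d$-dimensional lattice can be labelled with $4^d$ letters so that no line
carries a square \cite{Car}; see also \cite{CS,DR}. The following
definition covers both situations.

\begin{definition}
Let $A$ be a finite alphabet. A {\em $d$-dimensional word} is a map
$\mathbf{w}:\Z^d\to A$. For $a,v\in\Z^d$, we consider the bi-infinite word
$$\mathbf{w}_{a,v}=\cdots\mathbf{w}(a-v)\,\mathbf{w}(a)\,
\mathbf{w}(a+v)\,\mathbf{w}(a+2v)\cdots.$$
It is a {\em line} of $\mathbf{w}$ if the coordinates of $v$ have greatest
common divisor $1$. For a prime $p$, it is a {\em $p$-line} if
$v\notin p\Z^d$. Every line is a $p$-line for every $p$. When $d=1$, the
$p$-lines are the arithmetic subsequences whose difference is not divisible
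by $p$.
\end{definition}

Some condition on $v$ is necessary, by van der Waerden's theorem.

\begin{example}
The word $2131243121342431\cdots$ of \cite{KRSS}, which is essentially
Carpi's word, has no square in any arithmetic subsequence of odd
difference. But it contains the abelian square $2431\,2134$, already with
difference $1$. It is derived from a paperfolding word, as are the other
constructions of \cite{KRSS}, and paperfolding words contain abelian
$k$-powers for every $k$ \cite{Hol}.
\end{example}

The {\em Thue threshold} of the $d$-dimensional lattice is the least size
of an alphabet over which, for some $k$, a $d$-dimensional word has no
$k$-power on any line. Grytczuk raised the problem of determining it for
$d=2$; see \cite{Gry} and \cite[Section~6]{KRSS}. The best upper bound that
we know of is $4$, due to Kao, Rampersad, Shallit and Silva \cite{KRSS},
and their construction uses $2^d$ letters in dimension $d$. We show in
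Section~\ref{sec:binary} that the threshold is $2$ in every dimension, and
that $2$ letters are enough even for abelian powers.

It is also natural to ask the question of Erd\H{o}s in Carpi's setting: can
all lines be free of abelian squares? To our knowledge this was not known
over any finite alphabet, even in the plane. We show in
Section~\ref{sec:squares} that they can. Abelian squares are avoidable over
$72$ letters in all arithmetic subsequences of odd difference, and hence
over $72^d$ letters on all lines of $\Z^d$. Both results rest on a
probabilistic construction, given in Section~\ref{sec:long}, that removes
the abelian powers of long period.

\begin{remark}
A related problem concerns colourings of $\mathbb{R}^d$ read along
collinear points at unit distances. There, two colours avoid ordinary
$k$-powers for some $k$ depending on $d$ \cite{DGN}; see also \cite{BGR}.
The proofs use local probabilistic arguments, which are available because
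the steps are bounded. In the lattice the steps are unbounded, and each
point lies on infinitely many segments of each length. We therefore use a
Toeplitz word \cite{JK} whose holes are chosen by fractal percolation
\cite{Man}. Up to a bounded number of letters, the factors of a given
length on all lines then fall into polynomially many types, and a union
bound applies.
\end{remark}

The {\em Parikh vector} $\Psi(u)\in\Z^A$ of a finite word $u$ lists the
number of occurrences of each letter in $u$. Two words are permutations of
one another exactly when they have the same Parikh vector. We write
$\|\cdot\|$ for the sum of the absolute values of the coordinates of a
vector.

\section{Avoiding abelian powers of long period}\label{sec:long}

Throughout this section, $p$ is a prime, and $d\ge1$, $M\ge 2$, $k\ge2$ are
integers such that
\begin{equation}\label{eq:hyp}
(M-1)(k-1)\ge 40d+10.
\end{equation}
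Let $A=\{0,\ldots,M-1\}$. We set $q=p^2$ and $t=16d$, and we let $c$ be the
least integer such that $q^c\ge k$. A further integer $b\ge1$ will be chosen
at the end.

A {\em cell of level $j$} is a coset of $q^j\Z^d$ in $\Z^d$. The cell of
level $j$ containing $x$ is denoted by $[x]_j$. We make the following
random choices, all independent of one another.
\begin{itemize}
\item Each cell of level $j>b$ is {\em open} with probability $1/p$, and
{\em closed} otherwise. The cells of level at most $b$ are all open.
\item Each cell $C$ receives a uniformly distributed {\em label}
$\lambda(C)\in A$.
\end{itemize}
The {\em depth} $\delta(x)$ of a point $x$ is the least $j$ such that
$[x]_j$ is closed, and $\delta(x)=\infty$ if there is no such $j$. We define
a random $d$-dimensional word by
$$\mathbf{w}(x)=\begin{cases}
\lambda\bigl([x]_{\delta(x)+c}\bigr)&\text{if }\delta(x)<\infty,\\
0&\text{otherwise.}
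\end{cases}$$
The next facts follow at once from the definitions.

\begin{observation}\label{obs}
Let $j\ge0$.
\begin{enumerate}
\item If $v\notin p\Z^d$, then $a+iv$ and $a+i'v$ lie in the same cell of
level $j$ if and only if $i\equiv i'\pmod{q^j}$.
\item Whether $\delta(x)>j$ depends on $x$ only through $[x]_j$. If
$\delta(x)\le j$, then $\mathbf{w}(x)$ depends on $x$ only through
$[x]_{j+c}$.
\end{enumerate}
\end{observation}

A {\em segment of length $n$} is a sequence of points $a+iv$, $0\le i<n$,
with $v\notin p\Z^d$. We need every segment to contain many moderately deep
points, and few very deep ones. For $j\ge b$, set
$$\nu_j=p^{(6b+4j)/5},$$
so that $\nu_b=q^b$. We consider two properties, which involve only the
open and closed cells.
\begin{itemize}
\item[(P1)] For every $j\ge b$, every segment of length $q^j$ has at least
$\nu_j$ points of depth greater than $j$.
\item[(P2)] For every $j\ge b$, every segment of length $q^j$ has at most
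$t$ points of depth greater than $4j$.
\end{itemize}

\begin{lemma}\label{lem:many}
Property {\rm(P1)} fails with probability at most
$$S_1=\sum_{j\ge b}q^{2d(j+1)}e^{-\nu_j/64}.$$
\end{lemma}

\begin{proof}
For $a\in\Z^d$ and $v\notin p\Z^d$, let $N_j(a,v)$ be the number of
$i\in[0,q^j)$ such that $\delta(a+iv)>j$. By Observation~\ref{obs}, it
depends only on $a$ and $v$ modulo $q^j$. We have $N_b(a,v)=q^b=\nu_b$.
Hence, if (P1) fails, there are $j\ge b$, $a$ and $v$ such that
\begin{equation}\label{eq:drop}
N_j(a,v)\ge\nu_j\quad\text{and}\quad N_{j+1}(a,v)<\nu_{j+1}.
\end{equation}

Fix $j$, $a$ and $v$, and condition on the states of all cells of level at
most $j$. Write $N=N_j(a,v)$ and assume that $N\ge\nu_j$. Among the points
$a+iv$ with $0\le i<q^{j+1}$, exactly $qN$ have depth greater than $j$, and
they lie in distinct cells of level $j+1$. So $N_{j+1}(a,v)$ is binomial
with parameters $qN$ and $1/p$, and its mean is $\mu=pN$. Since
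$p\ge2>(8/7)^5$, we have
$$\nu_{j+1}=p^{4/5}\nu_j\le\tfrac78\,p\,\nu_j\le\tfrac78\,\mu.$$
By Chernoff's inequality, a binomial variable of mean $\mu$ is at most
$(1-\eta)\mu$ with probability at most $e^{-\eta^2\mu/2}$. Taking
$\eta=1/8$, we see that \eqref{eq:drop} has probability at most
$e^{-\mu/128}\le e^{-\nu_j/64}$. Finally, the event \eqref{eq:drop} depends
only on $(a,v)$ modulo $q^{j+1}$, which leaves at most $q^{2d(j+1)}$ pairs
for each $j$.
\end{proof}

\begin{lemma}\label{lem:few}
Property {\rm(P2)} fails with probability at most
$S_2=\sum_{j\ge b}p^{-j}$.
\end{lemma}

\begin{proof}
Fix $j\ge b$, a segment of length $q^j$, and $t+1$ of its points. These
points lie in distinct cells of level $j$, hence in distinct cells of each
higher level. If they all have depth greater than $4j$, then $3j(t+1)$
specified cells, of levels $j+1,\ldots,4j$, are open. This has probability
$p^{-3j(t+1)}$.

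The event depends only on the $t+1$ indices and on $(a,v)$ modulo $q^{4j}$.
There are at most $q^{j(t+1)}=p^{2j(t+1)}$ choices for the indices, and at
most $q^{8dj}=p^{tj}$ choices for $(a,v)$. So (P2) fails for this $j$ with
probability at most
$$p^{tj}\,p^{2j(t+1)}\,p^{-3j(t+1)}=p^{-j}.\qedhere$$
\end{proof}

The next estimate is classical. Estimates of the same kind are used to
count abelian squares \cite{RS}. We include the short proof.

\begin{lemma}\label{lem:multi}
Let $n\ge1$, and let $u$ be a uniformly random word of length $Mn$ over $A$.
Then $\Psi(u)$ takes any given value with probability at most
$n^{-(M-1)/2}$.
\end{lemma}

\begin{proof}
A multinomial coefficient is largest when its parts are equal. We use the
bounds $\sqrt{2\pi r}\,(r/e)^r\le r!\le e\sqrt r\,(r/e)^r$, valid for
$r\ge1$. The probability is at most
$$\frac{(Mn)!}{(n!)^M\,M^{Mn}}\le\frac{e\sqrt{Mn}}{(2\pi n)^{M/2}},$$
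and $e\sqrt M\le(2\pi)^{M/2}$ because $M\ge2$.
\end{proof}

From now on we assume that $q^b\ge t+M$. For $m\ge b$, the integer
$n_m=\lfloor(\nu_m-t)/M\rfloor$ is then positive.

\begin{lemma}\label{lem:main}
Fix a choice of open and closed cells satisfying {\rm(P1)} and {\rm(P2)}.
The probability, over the labels, that some $p$-line of $\mathbf{w}$
contains an abelian $k$-power of period at least $q^b$ is at most
$$S_3=\sum_{m\ge b}q^{\,m+1+2d(4m+4+5c)}
\Bigl((2M+1)^t\,n_m^{-(M-1)/2}\Bigr)^{k-1}.$$
\end{lemma}

\begin{proof}
Fix $m\ge b$ and set $h=4(m+1+c)$. Let $q^m\le\ell<q^{m+1}$, let $a\in\Z^d$
and let $v\notin p\Z^d$. Consider the segment formed by the points
$x_i=a+iv$, $0\le i<k\ell$, and cut it into $k$ consecutive blocks of length
$\ell$. Note that
\begin{equation}\label{eq:length}
k\ell<q^{m+1+c}.
\end{equation}

Call a point of the segment {\em deep} if its depth is greater than $h$. By
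\eqref{eq:length} and (P2) with $j=m+1+c$, at most $t$ points are deep. For
$1\le s\le k$, let $\Psi_s$ be the Parikh vector of the letters carried by
the points of the $s$th block that are not deep. Say that the triple
$(\ell,a,v)$ is {\em bad} if
$$\|\Psi_s-\Psi_1\|\le t\quad\text{for all }s\in\{2,\ldots,k\}.$$
If the segment carries an abelian $k$-power, then the triple is bad,
because $\Psi_s-\Psi_1$ must be compensated by the letters at the deep
points of blocks $1$ and $s$. By Observation~\ref{obs}, being bad depends
only on $\ell$ and on $(a,v)$ modulo $q^{h+c}$. For the given $m$, the number
of triples to consider is therefore at most
\begin{equation}\label{eq:count}
q^{m+1}\,q^{2d(h+c)}=q^{\,m+1+2d(4m+4+5c)}.
\end{equation}

We now bound the probability that a fixed triple is bad. Call $x_i$
{\em free} if $m<\delta(x_i)\le h$. Each block has length at least $q^m$, so
by (P1) it contains at least $\nu_m-t\ge Mn_m$ free points. The letter of a
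free point $x_i$ is the label of a cell of level
$\delta(x_i)+c\ge m+1+c$. By \eqref{eq:length} and Observation~\ref{obs},
this cell contains no other point of the segment. Its label is thus used by
no other point of the segment. It follows that the letters of the free
points are uniform, mutually independent, and independent of all the other
letters of the segment.

Choose $Mn_m$ free points in each of the blocks $2,\ldots,k$, and condition
on the letters of all the remaining points. Then $\Psi_1$ is fixed, and
$\Psi_2,\ldots,\Psi_k$ are independent. Each of them is a fixed vector plus
the Parikh vector of a uniformly random word of length $Mn_m$. An integer
vector of norm at most $t$ is a sum of $t$ vectors, each of which is zero or
a signed coordinate vector, so there are at most $(2M+1)^t$ such vectors.
By Lemma~\ref{lem:multi}, the triple is bad with probability at most
$$\Bigl((2M+1)^t\,n_m^{-(M-1)/2}\Bigr)^{k-1}.$$
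We multiply by \eqref{eq:count} and sum over $m\ge b$.
\end{proof}

\begin{theorem}\label{thm:long}
Let $p$ be a prime, and let $d\ge1$, $M\ge2$, $k\ge2$ satisfy
$(M-1)(k-1)\ge40d+10$. There exist an integer $L$ and a $d$-dimensional word
over $M$ letters such that no $p$-line contains an abelian $k$-power of
period at least $L$. For $d=1$, $M=51$ and $k=2$, one can take $L=p^{20}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:many}, \ref{lem:few} and~\ref{lem:main}, it is enough to
find $b$ such that $q^b\ge t+M$ and $S_1+S_2+S_3<1$. We can then take
$L=q^b$.

Since $\nu_j\ge p^{4j/5}$, both $S_1$ and $S_2$ are bounded by tails of
convergent series whose terms do not depend on $b$. For $b$ large enough and
all $m\ge b$, we have $n_m\ge\nu_m/(2M)\ge p^{4m/5}/(2M)$. By
\eqref{eq:hyp}, the term of index $m$ in $S_3$ is then at most
$$K\,p^{(16d+2)m}\,p^{-\frac25(M-1)(k-1)m}\le K\,p^{-2m},$$
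where $K$ depends neither on $b$ nor on $m$. Hence $S_1+S_2+S_3$ tends to
$0$ as $b$ tends to infinity.

Now let $d=1$, $M=51$ and $k=2$, so that $t=16$ and $c=1$. Take $b=10$. Then
$\nu_m=p^{12+4m/5}\ge2^{20}$ for $m\ge b$, and so
$$n_m=\Bigl\lfloor\frac{\nu_m-16}{51}\Bigr\rfloor\ge\frac{\nu_m}{64}
\ge p^{6+4m/5}.$$
Since $103<p^7$, the term of index $m$ in $S_3$ is
$$p^{18m+38}\cdot103^{16}\cdot n_m^{-25}
\le p^{18m+38}\,p^{112}\,p^{-150-20m}=p^{-2m}.$$
For $S_1$, we use $e^{-y}\le10!\,y^{-10}\le p^{22}y^{-10}$ with
$y=\nu_j/64\ge p^{6+4j/5}$. The term of index $j$ is at most
$$p^{4j+4}\,p^{22}\,p^{-60-8j}\le p^{-4j}.$$
Thus $S_1+S_2+S_3\le3\sum_{j\ge10}2^{-j}<1$, and $L=q^{10}=p^{20}$.
\end{proof}

\section{Avoiding abelian powers over a $2$-letter alphabet}\label{sec:binary}

When the exponent may be increased, the short periods cause no difficulty.

\begin{theorem}\label{thm:binary}
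For every $d\ge1$, there exist an integer $r$ and a binary $d$-dimensional
word none of whose lines contains an abelian $r$-power.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:long} with $p=2$, $M=2$ and $k=40d+11$. We get a
binary word $\mathbf{w}$ and an integer $L\ge1$. Let $r=kL$, and suppose that
a line of $\mathbf{w}$ contains an abelian $r$-power of period $\ell$.
Grouping its blocks $L$ at a time gives an abelian $k$-power of period
$L\ell\ge L$. This is impossible, since every line is a $2$-line.
\end{proof}

Every $r$-power is an abelian $r$-power, and no power can be avoided over a
single letter. This gives the answer to Grytczuk's problem.

\begin{corollary}
For every $d\ge1$, the Thue threshold of $\Z^d$, and hence that of
$\mathbb{N}^d$, is equal to $2$.
\end{corollary}

\begin{remark}
The exponent $r$ must depend on $d$. Given $r$, the Hales--Jewett theorem
\cite{HJ} states that, for $d$ large enough, every $2$-colouring of
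$\{0,\ldots,r-1\}^d$ has a monochromatic combinatorial line. The direction
of such a line is a non-zero vector with coordinates in $\{0,1\}$. It
therefore gives an $r$-power of period $1$ on a line of the lattice.
\end{remark}

\section{Avoiding abelian squares over a finite alphabet}\label{sec:squares}

For abelian squares, the short periods have to be excluded separately. We do
this with a periodic word that imposes a congruence on the period.

Let $p$ be a prime and let $e\ge0$. For $n\in\Z$, define
$$\tau_e(n)=\begin{cases}
(j,r)&\text{if }n=p^jn'\text{ with }0\le j<e
\text{ and }n'\equiv r\pmod p,\ 1\le r<p,\\
\ast&\text{if }p^e\text{ divides }n.
\end{cases}$$
This is a one-dimensional word over $e(p-1)+1$ letters. For $p=2$, it is a
truncation of the well-known ruler sequence, which is abelian squarefree
over an infinite alphabet. The usual desubstitution argument for that
sequence applies to every $p$-line.

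\begin{lemma}\label{lem:ruler}
If a $p$-line of $\tau_e$ contains an abelian square of period $\ell$, then
$p^e$ divides $\ell$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Let $e\ge1$, and
suppose that the points $a+iv$, $0\le i<2\ell$, carry an abelian square,
where $p\nmid v$.

The letter $\tau_e(n)$ determines $n$ modulo $p$, and $v$ is invertible
modulo $p$. So the intervals $[0,\ell)$ and $[\ell,2\ell)$ contain equally
many integers in each residue class modulo $p$. If $\zeta$ is a primitive
$p$th root of unity, we get
$$0=\sum_{i=0}^{\ell-1}\zeta^i-\sum_{i=\ell}^{2\ell-1}\zeta^i
=\frac{(1-\zeta^\ell)^2}{1-\zeta}.$$
Hence $\ell=p\ell'$ for some integer $\ell'$.

Let $i_0\in[0,p)$ be such that $a+i_0v$ is a multiple of $p$, say $pa'$. The
multiples of $p$ among our points are the points $p(a'+iv)$,
$0\le i<2\ell'$, and exactly the first $\ell'$ of them belong to the first
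half. Erasing all letters of the form $(0,r)$ leaves the letters at these
points, which therefore form an abelian square of period $\ell'$. Since
$\tau_e(pn)$ determines $\tau_{e-1}(n)$, the points $a'+iv$,
$0\le i<2\ell'$, carry an abelian square in $\tau_{e-1}$. By induction,
$p^{e-1}$ divides $\ell'$.
\end{proof}

We can now insert the word of Theorem~\ref{thm:long} into one residue class
of $\tau_{21}$.

\begin{theorem}\label{thm:squares}
For every prime $p$, there is a bi-infinite word over $21p+30$ letters in
which every arithmetic subsequence of difference not divisible by $p$ is
free of abelian squares. In particular, abelian squares can be avoided over
$72$ letters in all arithmetic subsequences of odd difference.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:long}, there is a word $\mathbf{w}:\Z\to A$, with
$|A|=51$, whose $p$-lines contain no abelian square of period at least
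$p^{20}$. The alphabet $A$ is disjoint from that of $\tau_{21}$. Define
$$\mathbf{x}(n)=\begin{cases}
\mathbf{w}\bigl((n-1)/p\bigr)&\text{if }n\equiv1\pmod p,\\
\tau_{21}(n)&\text{otherwise.}
\end{cases}$$
The letter $(0,1)$ no longer occurs, so $\mathbf{x}$ uses at most
$51+21(p-1)=21p+30$ letters.

Suppose that the points $a+iv$, $0\le i<2\ell$, carry an abelian square in
$\mathbf{x}$, where $p\nmid v$. Replacing each letter of $A$ by $(0,1)$ turns
$\mathbf{x}$ into $\tau_{21}$ and preserves abelian squares. By
Lemma~\ref{lem:ruler}, $p^{21}$ divides $\ell$.

Among our points, those congruent to $1$ modulo $p$ are the points
$1+p(a'+iv)$, $0\le i<2\ell/p$, for some integer $a'$. Each half contains
$\ell/p$ of them. Erasing all letters outside $A$ thus leaves an abelian
square of period $\ell/p\ge p^{20}$ in the $p$-line $\mathbf{w}_{a',v}$. This
contradicts the choice of $\mathbf{w}$.
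\end{proof}

To pass to higher dimensions, we use Carpi's product construction
\cite{Car}.

\begin{corollary}\label{cor:lattice}
For every $d\ge1$, there is a $d$-dimensional word over $72^d$ letters none
of whose lines contains an abelian square.
\end{corollary}

\begin{proof}
Let $\mathbf{x}$ be the word of Theorem~\ref{thm:squares} for $p=2$, and set
$$\mathbf{y}(n_1,\ldots,n_d)=
\bigl(\mathbf{x}(n_1),\ldots,\mathbf{x}(n_d)\bigr).$$
The direction $v$ of any line has an odd coordinate $v_j$. Keeping only the
$j$th component of each letter maps $\mathbf{y}_{a,v}$ to the $2$-line
$\mathbf{x}_{a_j,v_j}$, and it maps abelian squares to abelian squares. So
$\mathbf{y}_{a,v}$ contains no abelian square.
\end{proof}

\begin{remark}
The constants are certainly not optimal, but the types of growth are. In
Theorem~\ref{thm:squares} at least $p$ letters are needed, because any two
of the integers $0,\ldots,p-1$ are consecutive on some $p$-line. In
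Corollary~\ref{cor:lattice} at least $2^d$ letters are needed, because any
two points of $\{0,1\}^d$ are consecutive on some line. The exponential
growth is due to the short periods: by Theorem~\ref{thm:long}, $40d+11$
letters suffice to avoid all sufficiently long abelian squares on the lines
of $\Z^d$.
\end{remark}

\end{document}
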